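\documentclass[a4paper,10pt]{scrartcl}

\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\labelenumi}{\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Gaussian Concentration of Additive and Lipschitz Functionals for the Symmetric Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

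\begin{document}

\maketitle

\begin{abstract}
We prove Gaussian concentration for trajectories of the symmetric exclusion process, on any graph with bounded jump rates and from any initial configuration. The result covers all functionals that are Lipschitz for a weighted Hamming distance in space-time. The variance proxy involves only the transition function of one particle, and it is optimal up to a universal factor for every graph and every weight. The accompanying variance and Bernstein bounds have the best possible leading constant. On $\bZ^d$ we obtain the correct order for additive functionals of quasi-local functions in every dimension. For the occupation time of a finite set $A$, the factor $\abs{A}^6$ in a theorem of Redig and V\"ollering becomes $\abs{A}$ for $d\leq2$ and $\abs{A}^{2/d}$ for $d\geq3$, which is optimal. The proof is an entropy computation in which one particle is added or removed.
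\end{abstract}

\noindent\textbf{Keywords:} exclusion process, additive functionals, occupation time, concentration estimates, entropy method

\noindent\textbf{AMS classification:} 60K35, 60J55, 60E15

\section{Introduction}

Concentration of an additive functional $\int_0^T f(X_t)\,dt$ of a Markov process is often derived from a functional inequality for a stationary measure, see e.g.\ \cite{CG}. Redig and V\"ollering \cite{RV} gave a martingale method that needs no such measure, and Pepin \cite{Pepin} developed this type of argument further. The general bound \cite[Theorem 2.6]{RV} requires an estimate, uniform in the state, of the effect of one jump on the expected value of the functional.

The principal application in \cite{RV} is the simple symmetric exclusion process on $\bZ^d$, started from an arbitrary configuration. If $F$ is the amount of time up to $T$ during which a finite set $A$ is fully occupied, \cite[Theorem 5.1]{RV} states that
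\begin{equation}\label{eq:RV}
\log\bE\, e^{\lambda(F-\bE F)}\leq T\alpha(T)\sum_{k\geq2}\frac{(c\lambda\abs{A}^3)^k}{k!},\qquad\lambda>0,
\end{equation}
with $\alpha(T)$ of order $\sqrt T$, $\log T$ and $1$ for $d=1$, $d=2$ and $d\geq3$. The proof there is carried out for $d\geq2$, and a statement on quasi-local functions in $d=1$ was withdrawn. General quasi-local functions are treated for $d\geq5$ in \cite[Section 4.2]{RV}.

For the occupation time of one site in equilibrium, fluctuations and large deviations were studied in \cite{Kipnis,Arratia,Landim}, and deviation inequalities and moderate deviations by Gao and Quastel \cite{GQ}; see \cite{Zhao} for an account. Out of equilibrium there are central limit theorems for smooth initial profiles \cite{FX,XZ}. At one fixed time, the law of the process is strongly Rayleigh \cite{BBL}, which gives concentration of Lipschitz functions \cite{PP,GV,AP}. This does not apply to the law of the trajectory, whose values at different times can be positively correlated.

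In this paper we remove the restrictions on the function, the dimension and the graph, and also the requirement that the functional be additive. Suppose that changing the trajectory at site $x$ during a time $dt$ changes $F$ by at most $a_t(x)\,dt$. We show that for every initial configuration and every real $\lambda$,
\[
\log\bE\, e^{\lambda(F-\bE F)}\leq\frac5{12}\lambda^2\sigma^2,\qquad \sigma^2=\iint\sum_{x,y}a_s(x)\,p_{\abs{t-s}}(x,y)\,a_t(y)\,ds\,dt,
\]
where $p_t$ is the transition function of a single particle. The quantity $\sigma^2$ is four times the variance of the linear functional with coefficients $a$ in equilibrium at density $\frac12$, so only the constant can be improved. For small $\lambda$ we obtain the optimal constant $\frac14$. Whether $\frac14$ is valid for all $\lambda$ is left open. A second inequality, based on the same lemmas, gives the optimal form of \eqref{eq:RV} in both $T$ and $\abs{A}$.

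Our method is specific to symmetric exclusion, and it avoids estimating the effect of a jump. It rests on a simple observation: if a particle and a hole are about to be exchanged, then flipping either of them makes the exchange invisible. Consequently the entropy spent on changing the exchange probabilities is controlled by the effects of single flips, and a flip is transported like a random walk. The surrounding ideas are classical. We use Herbst's argument \cite{Ledoux} and an entropy bound modelled on the modified logarithmic Sobolev inequalities for independent variables \cite{BLM} and Poisson processes \cite{Wu}. Its proof follows the Bakry--\'Emery scheme of commuting a gradient with the dynamics \cite{BE}. The transport of a flip was used for the linear semigroup in \cite{CCR,RV}, and our nonlinear version is close in spirit to the comparison with independent particles in \cite{Liggett,Arratia}.

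Section \ref{section:concentration} contains the concentration inequalities, and Section \ref{section:flips} proves them. The examples in Section \ref{section:examples} show in what sense they are sharp. In Section \ref{section:lattice} we turn to $\bZ^d$.

\section{Concentration inequalities}\label{section:concentration}

Let $V$ be a countable set and $c:V\times V\to[0,\infty)$ a symmetric function with $\bar c:=\sup_x\sum_yc(x,y)<\infty$. In the symmetric exclusion process $(\eta_t)_{t\geq0}$ on $\{0,1\}^V$, each pair $\{x,y\}$ exchanges its contents at the times of an independent Poisson process of rate $c(x,y)$. We write $\bE_\mu$ or $\bE_\zeta$ for the expectation with initial law $\mu$ or initial configuration $\zeta$, and $S_t$ for the semigroup. The random walk with rates $c$ has a symmetric transition function $p_t(x,y)$. Recall from \cite[Chapter VIII]{Liggett} that the Bernoulli product measures $\nu_\rho$ of constant density $\rho$ are reversible, and that
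\begin{equation}\label{eq:duality}
\bE_\zeta\,\eta_t(y)=\sum_xp_t(y,x)\zeta(x).
\end{equation}
We denote by $\zeta^x$ the configuration $\zeta$ flipped at $x$, and put $\delta_f(x):=\sup_\zeta\abs{f(\zeta^x)-f(\zeta)}$.

\begin{definition}
A weight is a measurable function $(t,x)\mapsto a_t(x)\geq0$ on $[0,\infty)\times V$ with $\norm{a}:=\int_0^\infty\sum_xa_t(x)\,dt<\infty$. A real function $F$ on the c\`adl\`ag paths in $\{0,1\}^V$ is $a$-Lipschitz if, for all paths $\xi,\xi'$,
\[
\abs{F(\xi)-F(\xi')}\leq\int_0^\infty\sum_xa_t(x)\abs{\xi_t(x)-\xi'_t(x)}\,dt .
\]
\end{definition}

\begin{remark}
The main example is an additive functional
\begin{equation}\label{eq:additive}
F(\xi)=\int_0^\infty f_t(\xi_t)\,dt,
\end{equation}
where the $f_t$ are continuous, measurable in $t$, and $\int_0^\infty\norm{f_t}_\infty dt<\infty$. It is $a$-Lipschitz for every weight with $a_t\geq\delta_{f_t}$. So is, for instance, the non-additive functional $\sup_T\vert\int_0^T(f_t(\xi_t)-\bE_\mu f_t(\eta_t))\,dt\vert$.
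\end{remark}

\begin{definition}
The energy and the maximal potential of a weight $a$ are
\begin{align*}
\sigma^2&:=\int_0^\infty\!\!\int_0^\infty\sum_{x,y}a_s(x)\,p_{\abs{t-s}}(x,y)\,a_t(y)\,ds\,dt,\\
b&:=\sup_{s\geq0,\,x\in V}\int_s^\infty\sum_yp_{t-s}(x,y)\,a_t(y)\,dt .
\end{align*}
\end{definition}

Both are finite. For a functional $F$ of the process we write
\[
\Lambda(\lambda):=\log\bE_\mu\,e^{\lambda(F-\bE_\mu F)} .
\]
The following is the main theorem.

\begin{theorem}\label{thm:main}
Let $\mu$ be any product measure on $\{0,1\}^V$, for instance a point mass, and let $F$ be $a$-Lipschitz. Then
\begin{enumerate}
\item $\displaystyle\Lambda(\lambda)\leq\frac5{12}\lambda^2\sigma^2$ for all $\lambda\in\bR$;
\item $\displaystyle\Lambda(\lambda)\leq\frac{\lambda^2\sigma^2}{4(1-\abs{\lambda}b)}$ if $\abs{\lambda}b<1$. In particular, $\displaystyle\Var_\mu F\leq\frac{\sigma^2}2$.
\end{enumerate}
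\end{theorem}

\begin{remark}
For arbitrary initial laws $\mu$ and $\nu$, conditioning on the initial configuration gives
\[
\log\bE_\mu e^{F-\bE_\nu F}\leq\log\int e^{\bE_\zeta F-\bE_\nu F}\,\mu(d\zeta)+\frac5{12}\sigma^2 .
\]
The first term on the right is the term $\log c_0$ of \cite[Theorem 2.6]{RV}.
\end{remark}

A function may depend on many sites, while in any one configuration only a few holes matter. The next theorem takes advantage of this.

\begin{theorem}\label{thm:holes}
Let $\mu$ be a product measure, and let $F$ be of the form \eqref{eq:additive} with $\delta_{f_t}\leq a_t$ for a weight $a$. Suppose that
\[
\sum_{x:\,\zeta(x)=0}\abs{f_t(\zeta^x)-f_t(\zeta)}\leq\beta_t\quad\text{for all }t,\zeta,\qquad\beta:=\int_0^\infty\beta_t\,dt<\infty .
\]
Then, for $\abs{\lambda}b<1$,
\[
\Lambda(\lambda)\leq\abs{\lambda}\beta\log\frac1{1-\abs{\lambda}b}.
\]
\end{theorem}

Both theorems are proved in Section \ref{section:flips}. In terms of deviation probabilities, the first one reads as follows.

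\begin{corollary}
In the setting of Theorem \ref{thm:main}, if $\sigma^2>0$, then for all $r>0$,
\[
\bP_\mu(F-\bE_\mu F\geq r)\leq\min\left\{\exp\left(-\frac{3r^2}{5\sigma^2}\right),\ \exp\left(-\frac{r^2}{\sigma^2+2br}\right)\right\}.
\]
\end{corollary}

\begin{proof}
The probability is at most $e^{\Lambda(\lambda)-\lambda r}$. Take $\lambda=6r/(5\sigma^2)$ in a) and $\lambda=2r/(\sigma^2+2br)$ in b).
\end{proof}

\section{Flip ratios and entropy}\label{section:flips}

We first work with finitely many sites and finitely many exchanges. Continuous time is recovered in Section \ref{section:limit}.

\subsection{Exchange chains}

\begin{definition}
An exchange chain consists of a finite set $W$, a configuration $\eta_0\in\{0,1\}^W$, and independent random permutations $\tau_1,\dots,\tau_n$ of $W$. Each $\tau_j$ equals either the identity or a given transposition $\theta_j$, with arbitrary probabilities. We write $\zeta\tau$ for $\zeta\circ\tau$, and set $\eta_j:=\eta_{j-1}\tau_j$.
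\end{definition}

Let $\bP$ be the law of $(\tau_1,\dots,\tau_n)$ and $\pi_j$ the law of $\tau_j$. One particle moves according to $K_jg(x):=\bE\,g(\tau_jx)$. Since $\tau_j$ is an involution,
\begin{equation}\label{eq:commute}
\zeta^x\tau_j=(\zeta\tau_j)^{\tau_jx}.
\end{equation}
The observation mentioned in the introduction is that
\begin{equation}\label{eq:invisible}
\zeta\theta_j\neq\zeta\ \text{ and }\ \theta_jx\neq x\quad\Longrightarrow\quad\zeta^x\theta_j=\zeta^x .
\end{equation}

A function $F(\xi_1,\dots,\xi_n)$, defined for all sequences of configurations, is called $a$-Lipschitz if flipping $\xi_j$ at $x$ changes it by at most $a_j(x)$. We evaluate it at $(\eta_1,\dots,\eta_n)$. Define $\bQ_F$ by $d\bQ_F/d\bP=e^F/\bE e^F$, and let $H(\cdot\mid\cdot)$ denote relative entropy.

We need the expectation of $e^F$ when the past is recorded as $\xi_1,\dots,\xi_j$ and the chain is continued from a possibly different configuration $\zeta$. It is given by $Z_n(\xi_1,\dots,\xi_n;\zeta):=e^{F(\xi_1,\dots,\xi_n)}$ and
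\begin{equation}\label{eq:recursion}
Z_{j-1}(\xi_1,\dots,\xi_{j-1};\zeta):=\bE\,Z_j(\xi_1,\dots,\xi_{j-1},\zeta\tau_j;\zeta\tau_j).
\end{equation}
In particular, $Z_j(\eta_1,\dots,\eta_j;\eta_j)=\bE[e^F\mid\tau_1,\dots,\tau_j]$.

\begin{definition}
The logarithmic flip ratios of $F$ are the random variables
\begin{align*}
r_j(x)&:=\log\frac{Z_j(\eta_1,\dots,\eta_{j-1},\eta_j;\eta_j^x)}{Z_j(\eta_1,\dots,\eta_{j-1},\eta_j;\eta_j)},&&0\leq j\leq n,\\
\bar r_j(x)&:=\log\frac{Z_j(\eta_1,\dots,\eta_{j-1},\eta_j^x;\eta_j^x)}{Z_j(\eta_1,\dots,\eta_{j-1},\eta_j;\eta_j)},&&1\leq j\leq n.
\end{align*}
\end{definition}

The first lemma bounds the entropy by the flip ratios of the particles alone, or of the holes alone. Put $\psi(r):=e^r-1-r$.

\begin{lemma}\label{lemma:entropy}
For every $F$ and each $\epsilon\in\{0,1\}$,
\[
H(\bQ_F\mid\bP)\leq\bE_{\bQ_F}\sum_{j=1}^n\ \sum_{x:\,\eta_j(x)=\epsilon}\big[\psi(\bar r_j(x))-\psi(r_j(x))\big].
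\]
\end{lemma}

\begin{proof}
Fix $j$, condition on $\tau_1,\dots,\tau_{j-1}$, and write $\eta=\eta_{j-1}$. For any configuration $\zeta$, let
\[
z(\zeta):=Z_j(\eta_1,\dots,\eta_{j-1},\zeta;\zeta),\qquad q_\zeta(\tau):=\frac{\pi_j(\tau)\,z(\zeta\tau)}{Z_{j-1}(\eta_1,\dots,\eta_{j-1};\zeta)} .
\]
By \eqref{eq:recursion}, $q_\zeta$ is a probability measure with the same support as $\pi_j$. It equals $\pi_j$ if $\zeta\theta_j=\zeta$. The conditional law of $\tau_j$ under $\bQ_F$ is $q_\eta$. By \eqref{eq:commute},
\[
\bar r_j(\tau_jx)=\log\frac{z(\eta^x\tau_j)}{z(\eta\tau_j)}=r_{j-1}(x)+\log\frac{q_{\eta^x}(\tau_j)}{q_\eta(\tau_j)} .
\]
Under $q_\eta$, the ratio in the last term has mean one, and its logarithm has mean $-H(q_\eta\mid q_{\eta^x})$. Therefore
\begin{equation}\label{eq:step}
\bE_{q_\eta}\psi(\bar r_j(\tau_jx))=\psi(r_{j-1}(x))+H(q_\eta\mid q_{\eta^x}).
\end{equation}
Next we claim that
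\begin{equation}\label{eq:one-site}
\sum_{x:\,\eta(x)=\epsilon}H(q_\eta\mid q_{\eta^x})\geq H(q_\eta\mid\pi_j).
\end{equation}
If $\eta\theta_j=\eta$, the right side vanishes. Otherwise one of the two sites $x$ moved by $\theta_j$ has $\eta(x)=\epsilon$, and $q_{\eta^x}=\pi_j$ for this site by \eqref{eq:invisible}. This proves \eqref{eq:one-site}.

Set $B_j:=\bE_{\bQ_F}\sum_{x:\,\eta_j(x)=\epsilon}\psi(r_j(x))$, and define $\bar B_j$ in the same way from $\bar r_j$. The permutation $\tau_j$ maps $\{x:\eta_{j-1}(x)=\epsilon\}$ bijectively onto $\{x:\eta_j(x)=\epsilon\}$. Hence \eqref{eq:step} and \eqref{eq:one-site} give $\bar B_j-B_{j-1}\geq\bE_{\bQ_F}H(q_{\eta_{j-1}}\mid\pi_j)$. By the chain rule for relative entropy,
\[
H(\bQ_F\mid\bP)\leq\sum_{j=1}^n(\bar B_j-B_{j-1})=\sum_{j=1}^n(\bar B_j-B_j)+B_n-B_0 .
\]
Finally, $B_0\geq0$, and $B_n=0$ because $r_n=0$.
\end{proof}

Under $\bQ_F$ the motion of a single particle is no longer given by the $K_j$. Nevertheless, the flip ratios obey a deterministic bound in terms of these operators.

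\begin{lemma}\label{lemma:flip}
Let $F$ be $a$-Lipschitz, and let $w_0,\dots,w_n:W\to[1,\infty)$ satisfy $w_{j-1}\geq K_j(e^{a_j}w_j)$ for $1\leq j\leq n$. Then
\[
\abs{r_j(x)}\leq\log w_j(x),\qquad\abs{\bar r_j(x)-r_j(x)}\leq a_j(x).
\]
\end{lemma}

\begin{proof}
Flipping $\xi_j$ at $x$ changes $\log Z_j$ by at most $a_j(x)$, which gives the second bound. For the first, since $(\zeta^x)^x=\zeta$, it suffices to show that for all arguments
\[
Z_j(\xi_1,\dots,\xi_j;\zeta^x)\leq w_j(x)\,Z_j(\xi_1,\dots,\xi_j;\zeta).
\]
This is clear for $j=n$. Assume it for $j$, fix $\xi_1,\dots,\xi_{j-1}$, and put $z(\zeta):=Z_j(\xi_1,\dots,\xi_{j-1},\zeta;\zeta)$ and $v:=e^{a_j}w_j$. Then $z(\zeta^x)\leq v(x)z(\zeta)$ for all $\zeta$ and $x$. By \eqref{eq:commute},
\begin{equation}\label{eq:pointwise}
z(\zeta^x\tau_j)\leq v(\tau_jx)\,z(\zeta\tau_j).
\end{equation}
In view of \eqref{eq:recursion}, we have to deduce that $\bE z(\zeta^x\tau_j)\leq K_jv(x)\,\bE z(\zeta\tau_j)$.

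If $\theta_jx=x$ or $\zeta\theta_j=\zeta$, one of the factors on the right of \eqref{eq:pointwise} is deterministic, and we take expectations. Otherwise, by \eqref{eq:invisible}, the left side is the constant $z(\zeta^x)$. We then divide by $v(\tau_jx)$ and use Jensen's inequality:
\[
\bE z(\zeta\tau_j)\geq z(\zeta^x)\,\bE\frac1{v(\tau_jx)}\geq\frac{z(\zeta^x)}{K_jv(x)} .\qedhere
\]
\end{proof}

\subsection{Concentration for exchange chains}

Fix $a_1,\dots,a_n:W\to[0,\infty)$. The associated potentials are defined by
\[
h_n:=0,\qquad\bar h_j:=h_j+a_j,\qquad h_{j-1}:=K_j\bar h_j .
\]
For a chain, the energy and the maximal potential are
\begin{align*}
\sigma^2&:=\sum_{j=1}^n\sum_x\big(\bar h_j(x)^2-h_j(x)^2\big)=\sum_j\langle a_j,a_j\rangle+2\sum_{i<j}\langle a_i,K_{i+1}\cdots K_ja_j\rangle,\\
b&:=\max_{j,x}\bar h_j(x),
\end{align*}
where $\langle\cdot,\cdot\rangle$ is the inner product of $\ell^2(W)$. For a continuous function $\gamma\geq0$ on $[0,b]$ we use the notation
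\[
a^\gamma_j(x):=\int_{h_j(x)}^{\bar h_j(x)}\gamma(u)\,du,\qquad I[\gamma(u)]:=\sum_{j=1}^n\sum_xa_j^\gamma(x).
\]
Thus $a^1=a$ and $I[u]=\sigma^2/2$. The next lemma combines the previous two with a form of Khas'minskii's bound for exponential moments.

\begin{lemma}\label{lemma:potential}
Let $k>0$, and suppose that $\gamma(u)\leq k/(1+ku)$ on $[0,b]$. If $G$ is $a^\gamma$-Lipschitz, then its flip ratios satisfy $\abs{r_j},\abs{\bar r_j}\leq\log(1+kb)$, and
\[
H(\bQ_G\mid\bP)\leq\frac k2\,I[u\gamma(u)] .
\]
\end{lemma}

\begin{proof}
Put $w_j:=1+kh_j$. For $h_j(x)\leq u\leq\bar h_j(x)$, the assumption on $\gamma$ gives
\begin{equation}\label{eq:gamma}
w_j(x)\exp\left(\int_{h_j(x)}^u\gamma(v)\,dv\right)\leq1+ku .
\end{equation}
With $u=\bar h_j(x)$ this yields $K_j(e^{a^\gamma_j}w_j)\leq K_j(1+k\bar h_j)=w_{j-1}$. So Lemma \ref{lemma:flip} applies to $G$, and together with \eqref{eq:gamma} it proves the first claim.

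Since $\abs{\psi'(r)}\leq e^{\abs{r}}-1$, the same lemma gives
\[
\psi(\bar r_j(x))-\psi(r_j(x))\leq\int_0^{a_j^\gamma(x)}\big(w_j(x)e^y-1\big)\,dy\leq k\int_{h_j(x)}^{\bar h_j(x)}u\gamma(u)\,du .
\]
In the last step we substituted $y=\int_{h_j(x)}^u\gamma$ and used \eqref{eq:gamma}. Now average the inequalities of Lemma \ref{lemma:entropy} for $\epsilon=0$ and $\epsilon=1$.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $F$ be an $a$-Lipschitz functional of an exchange chain. Then the inequalities of Theorem \ref{thm:main} hold, with $\sigma^2$ and $b$ as just defined. If $F=\sum_jf_j(\xi_j)$, the inequality of Theorem \ref{thm:holes} holds with
\[
\beta:=\sum_j\max_\zeta\sum_{x:\,\zeta(x)=0}\abs{f_j(\zeta^x)-f_j(\zeta)} .
\]
\end{proposition}

\begin{proof}
Replacing $F$ by $\lambda F$ and $a$ by $\abs{\lambda}a$, we may take $\lambda=1$. We may also assume $b>0$, as otherwise $F$ is constant. The derivative of $s^{-1}\log\bE e^{sG}$ is $s^{-2}H(\bQ_{sG}\mid\bP)$, which gives Herbst's identity
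\begin{equation}\label{eq:herbst}
\log\bE\,e^{G-\bE G}=\int_0^1H(\bQ_{sG}\mid\bP)\,\frac{ds}{s^2}.
\end{equation}
Fix $m\in(0,1)$, let $\vartheta(u):=1/(1+(u-m)_+)$, and let $G$ be $a^\vartheta$-Lipschitz. For $0<s\leq1$ and $k:=s/(1-sm)$ we have
\[
s\vartheta(u)\leq\frac s{1+s(u-m)}=\frac k{1+ku}.
\]
So Lemma \ref{lemma:potential} applies to $sG$ with $\gamma=s\vartheta$, and \eqref{eq:herbst} gives
\begin{equation}\label{eq:truncated}
\log\bE\,e^{G-\bE G}\leq\frac12\,I[u\vartheta(u)]\int_0^1\frac{ds}{1-sm}.
\end{equation}

\emph{Theorem \ref{thm:main} b).} If $b<1$, take $m=b$. Then $\vartheta=1$ on $[0,b]$, so we can take $G=F$. The right side of \eqref{eq:truncated} is at most $\sigma^2/(4(1-b))$. The variance bound follows by letting $\lambda\to0$.

\emph{Theorem \ref{thm:main} a).} Take $m=\frac12$ and
\[
G(\xi):=\min_{\xi'}\Big[F(\xi')+\sum_{j,x}a_j^\vartheta(x)\abs{\xi_j(x)-\xi'_j(x)}\Big].
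\]
This function is $a^\vartheta$-Lipschitz, and $0\leq F-G\leq\sum_{j,x}(a_j(x)-a_j^\vartheta(x))=I[1-\vartheta(u)]$. Hence $F-\bE F\leq G-\bE G+I[1-\vartheta(u)]$, and \eqref{eq:truncated} gives
\[
\log\bE\,e^{F-\bE F}\leq I\big[u\vartheta(u)\log2+1-\vartheta(u)\big].
\]
The function in brackets is at most $\frac56u$. For $u\leq\frac12$ this holds because $\log2<\frac56$. For $u>\frac12$ we have $\vartheta(u)=2/(2u+1)$, and the inequality is equivalent to
\[
\left(\tfrac76+2\log2\right)u\leq1+\tfrac53u^2 .
\]
This is true since $\frac76+2\log2<2.56<2\sqrt{5/3}$. We obtain the bound $\frac56I[u]=\frac5{12}\sigma^2$.

\emph{Theorem \ref{thm:holes}.} Take $m=b<1$ and $k=s/(1-sb)$. By Lemma \ref{lemma:potential}, the flip ratios of $sF$ lie in an interval on which $\abs{\psi'}\leq kb$. Since $F$ is additive, they satisfy $\bar r_j(x)-r_j(x)=s(f_j(\eta_j^x)-f_j(\eta_j))$. Lemma \ref{lemma:entropy} with $\epsilon=0$ therefore gives
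\[
H(\bQ_{sF}\mid\bP)\leq s\beta kb=\frac{s^2\beta b}{1-sb},
\]
and \eqref{eq:herbst} gives $\log\bE e^{F-\bE F}\leq-\beta\log(1-b)$.
\end{proof}

\subsection{Continuous time: Proof of Theorems \ref{thm:main} and \ref{thm:holes}}\label{section:limit}

The right sides of the inequalities are continuous and increasing in $\sigma^2$, $b$ and $\beta$. It is therefore enough to approximate $F$ in law by uniformly bounded functionals of exchange chains whose parameters, in the limit, do not exceed those of $F$.

\emph{Finitely many coordinates.} Choose finite sets $V_N\uparrow V$, and let $t_i:=i/N$. For a path $\xi$, put $\xi^N_t:=\xi_{t_i}\ind_{V_N}$ for $t_i\leq t<t_{i+1}$, $0\leq i<N^2$, and $\xi^N_t:=0$ for $t\geq N$. Let $F_N(\xi):=F(\xi^N)$. By dominated convergence $F_N\to F$ pointwise, and the convergence is bounded because $F$ has oscillation at most $\norm{a}$.

The functional $F_N$ depends only on the variables $\xi_{t_i}(x)$ with $i<N^2$ and $x\in V_N$. Flipping one of them changes $F_N$ by at most $\hat a_i(x):=\int_{t_i}^{t_{i+1}}a_t(x)\,dt$. With all indices and sites restricted to these ranges, set
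\[
\sigma_N^2:=\sum_{i,j,x,y}\hat a_i(x)\,p_{\abs{t_i-t_j}}(x,y)\,\hat a_j(y),\qquad b_N:=\max_{i,x}\sum_{j\geq i}\sum_yp_{t_j-t_i}(x,y)\,\hat a_j(y).
\]
The backward equation gives $\abs{\partial_tp_t(x,y)}\leq\bar c$. Hence
\[
\sigma_N^2\leq\sigma^2+\frac{\bar c\norm{a}^2}N,\qquad b_N\leq b+\frac{\bar c\norm{a}}N .
\]
In the setting of Theorem \ref{thm:holes}, $F_N$ is a sum of functions of the $\xi_{t_i}$, and the constant $\beta$ of Proposition \ref{prop:chain} for this sum is at most $\int_0^\infty\beta_t\,dt$. It remains to prove the inequalities for $F_N$, with $\sigma_N^2$ and $b_N$, for fixed $N$.

\emph{Finitely many sites.} Suppress all exchanges that are not inside a finite set $U\supset V_N$. The value $\eta_{t_i}(x)$ is found by following the exchanges backwards from $(t_i,x)$, which produces a random walk with bounded jump rates. As $U\uparrow V$, the finitely many walks concerned stay in $U$ with probability tending to one. So the law of $F_N$ and the numbers $\sigma_N^2$, $b_N$ converge, and we may assume that $V$ is finite.

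\emph{Finitely many exchanges.} Write the generator as $L=\sum_eL_e$, summing over pairs $e=\{x,y\}$. The operator $e^{sL_e}$ exchanges the contents of $e$ with probability $\frac12(1-e^{-2sc(x,y)})$, so it is one step of an exchange chain. By the Lie product formula,
\[
\Big(\prod_ee^{L_e/(NM)}\Big)^M\longrightarrow e^{L/N}\qquad(M\to\infty).
\]
The same formula for one particle shows that the corresponding products of the $K_j$ converge to $p_{1/N}$.

To produce the initial law, add a new site $x'$ for each $x\in V$. Start with the new sites occupied and $V$ empty, and begin the chain by exchanging each $x$ with $x'$ with probability $\mu(\zeta(x)=1)$. The last of these steps corresponds to time $t_0$. Give the weight $\hat a_i$ to the step corresponding to $t_i$, on the sites of $V_N$, and the weight zero to all other steps and sites.

As $M\to\infty$, the law of the resulting functional of the chain converges to that of $F_N$, and its energy converges to $\sigma_N^2$. Wherever $a_j(x)=0$, the value $\bar h_j(x)$ is zero or an average of values of $\bar h_{j+1}$. Hence the maximum of $\bar h$ is attained at one of the times $t_i$ and a site of $V_N$, and it converges to $b_N$. Proposition \ref{prop:chain} now completes the proof.\qed

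\section{Examples}\label{section:examples}

\subsection{Linear functionals in equilibrium}

Take any rates and any weight. Let $\mu=\nu_{1/2}$ and $F=\int_0^\infty\sum_xa_t(x)\eta_t(x)\,dt$. By \eqref{eq:duality} and stationarity, $\Cov_\mu(\eta_s(x),\eta_t(y))=\frac14p_{\abs{t-s}}(x,y)$, so that $\Var_\mu F=\sigma^2/4$. Let $K(a)$ be the smallest constant such that $\Lambda(\lambda)\leq K(a)\lambda^2$ for all $\lambda$, all product measures and all $a$-Lipschitz functionals. Since $\Lambda(\lambda)/\lambda^2\to\frac12\Var_\mu F$ as $\lambda\to0$, we conclude that
\[
\frac18\sigma^2\leq K(a)\leq\frac5{12}\sigma^2
\]
for every graph and every weight.

\subsection{A single edge}

Let $V=\{1,2\}$, $c(1,2)=1$ and $\eta_0=(1,0)$, and consider
\[
F=\frac1\varepsilon\int_t^{t+\varepsilon}(\eta_s(1)-\eta_s(2))\,ds .
\]
The weight is $\varepsilon^{-1}\ind_{[t,t+\varepsilon]}$ at both sites, so $\sigma^2=2$. As $\varepsilon\to0$ and $t\to\infty$, $F$ converges in law to a uniform random sign, and $\Var F\to1$. Thus the constants $\frac14$ and $\frac12$ in Theorem \ref{thm:main} b) cannot be lowered. The best constant in part a) lies between $\frac14$ and $\frac5{12}$, and we have not determined it.

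\subsection{Functions at a fixed time}

Let $f$ be continuous with $\norm{\delta_f}_1<\infty$. The functional $\varepsilon^{-1}\int_t^{t+\varepsilon}f(\eta_s)\,ds$ has $\sigma^2\leq\norm{\delta_f}_2^2$, because $p_s$ is a contraction on $\ell^2(V)$. Letting $\varepsilon\to0$ in Theorem \ref{thm:main}, we get $\Var_\mu f(\eta_t)\leq\frac12\norm{\delta_f}_2^2$ and
\[
\bP_\mu\big(f(\eta_t)-\bE_\mu f(\eta_t)\geq r\big)\leq\exp\left(-\frac{3r^2}{5\norm{\delta_f}_2^2}\right).
\]
The results of \cite{AP} and, for equal weights, of \cite{GV} have $\frac18$ and $\frac12$ in place of $\frac35$. They apply to larger classes of negatively dependent measures.

\section{Application: Simple symmetric exclusion on $\bZ^d$}\label{section:lattice}

Let $V=\bZ^d$, with $c(x,y)=\frac1{2d}$ for nearest neighbours and $c(x,y)=0$ otherwise. In this section $C$ denotes positive constants that depend only on $d$, and $\mu$ is any product measure. Define
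\[
\alpha_d(T,n):=\begin{cases}n\sqrt T,&d=1,\\ n\log(1+T/n),&d=2,\\ n^{2/d},&d\geq3.\end{cases}
\]
The first result treats quasi-local functions in all dimensions, including the case $d=1$ that was withdrawn from \cite{RV}.

\begin{theorem}\label{thm:quasilocal}
Let $f$ be continuous with $\norm{\delta_f}_1<\infty$, and let $F=\int_0^Tf(\eta_t)\,dt$. Then, for all $T>0$ and $\lambda\in\bR$,
\[
\Lambda(\lambda)\leq C\lambda^2\,T\alpha_d(T,1)\norm{\delta_f}_1^2 .
\]
For $d\geq3$, the norm $\norm{\delta_f}_1$ can be replaced by $\norm{\delta_f}_{2d/(d+2)}$.
\end{theorem}

The second result is the optimal form of \eqref{eq:RV}. Write $H_A(\zeta):=\prod_{x\in A}\zeta(x)$.

\begin{theorem}\label{thm:set}
Let $A\subset\bZ^d$ be finite and nonempty, and let $F=\int_0^TH_A(\eta_t)\,dt$.
\begin{enumerate}
\item For all $T>0$ and $\lambda\in\bR$,
\[
\Lambda(\lambda)\leq2\lambda^2\,T\sup_x\int_0^T\sum_{y\in A}p_t(x,y)\,dt\leq C\lambda^2\,T\alpha_d(T,\abs{A}).
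\]
\item If $A$ is a cube and $T\geq\abs{A}^{2/d}$, there is an initial configuration $\zeta$ with
\[
\Var_\zeta F\geq C^{-1}T\alpha_d(T,\abs{A}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part b) shows that the bound in a) has the correct order in $T$ and $\abs{A}$ simultaneously, already for deterministic initial conditions. The case $\abs{A}=1$ shows that the order in $T$ in Theorem \ref{thm:quasilocal} is optimal too. The first inequality in a) holds on every graph, with the same proof.
\end{remark}

\subsection{Upper bounds: Proof of Theorems \ref{thm:quasilocal} and \ref{thm:set} a)}

We use the standard estimate $p_t(x,y)\leq Ct^{-d/2}$, see \cite{LawlerLimic}. For a set $A$ of $n$ sites it gives
\begin{equation}\label{eq:green}
\int_0^T\sum_{y\in A}p_t(x,y)\,dt\leq C\int_0^T\min\{1,nt^{-d/2}\}\,dt\leq C\alpha_d(T,n).
\end{equation}
For Theorem \ref{thm:quasilocal}, take $a_t=\delta_f\ind_{t\leq T}$. Then
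\[
\sigma^2\leq2T\sum_{x,y}\delta_f(x)\delta_f(y)\int_0^Tp_t(x,y)\,dt .
\]
The first claim follows from \eqref{eq:green} with $n=1$ and Theorem \ref{thm:main} a).

For $d\geq3$ we have $\int_0^\infty p_t(x,y)\,dt\leq C(1+\abs{x-y})^{2-d}$ \cite[Theorem 4.3.1]{LawlerLimic}. The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LiebLoss} states that, for $g\geq0$ on $\bR^d$,
\[
\iint g(u)g(v)\abs{u-v}^{2-d}\,du\,dv\leq C\norm{g}_{2d/(d+2)}^2 .
\]
Applied to the function equal to $\delta_f(x)$ on the unit cube around $x$, it gives $\sigma^2\leq CT\norm{\delta_f}_{2d/(d+2)}^2$. This proves the second claim.

For Theorem \ref{thm:set} a), take $a_t=\ind_A\ind_{t\leq T}$, so that $b=\sup_x\int_0^T\sum_{y\in A}p_t(x,y)\,dt$. Filling a hole changes $H_A$ only if it is the only hole in $A$. So Theorem \ref{thm:holes} applies with $\beta=T$. For $\abs{\lambda}b\leq\frac12$ it yields
\[
\Lambda(\lambda)\leq\abs{\lambda}T\log\frac1{1-\abs{\lambda}b}\leq2\lambda^2Tb .
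\]
For $\abs{\lambda}b>\frac12$ we use $0\leq F\leq T$ to get $\Lambda(\lambda)\leq\abs{\lambda}T\leq2\lambda^2Tb$. The second inequality in a) is \eqref{eq:green}.\qed

\subsection{Lower bound: Proof of Theorem \ref{thm:set} b)}

Let $A$ have side length $\ell$, and put $n=\ell^d$. We average the initial configuration over $\nu=\nu_\rho$ with $\rho=1-\frac1{2n}$, and compare $F$ with the linear functional $N:=\int_0^T\sum_{y\in A}\eta_t(y)\,dt$.

Write $e_y(\zeta):=\zeta(y)$. For a local function $g$, reversibility and \eqref{eq:duality} give
\begin{align*}
\int\Cov_\zeta(g(\eta_s),\eta_t(y))\,\nu(d\zeta)&=\nu(g\,S_{\abs{t-s}}e_y)-\nu(g\,S_{t+s}e_y)\\
&=\sum_x\big(p_{\abs{t-s}}(x,y)-p_{t+s}(x,y)\big)\Cov_\nu(g,e_x).
\end{align*}
The last covariance equals $\rho^n(1-\rho)\ind_A(x)$ for $g=H_A$, and $\rho(1-\rho)\ind_A(x)$ for $g=\sum_{y\in A}e_y$. Hence
\[
\int\Cov_\zeta(F,N)\,\nu(d\zeta)=\rho^n(1-\rho)J,\qquad\int\Var_\zeta N\,\nu(d\zeta)=\rho(1-\rho)J,
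\]
where
\[
J:=\int_0^T\!\!\int_0^T\sum_{x,y\in A}\big(p_{\abs{t-s}}(x,y)-p_{t+s}(x,y)\big)\,ds\,dt .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lower}
\int\Var_\zeta F\,\nu(d\zeta)\geq\rho^{2n-1}(1-\rho)J\geq\frac J{2en}.
\end{equation}

To estimate $J$, put $\omega(k):=\frac1d\sum_{i=1}^d(1-\cos k_i)$ and $\widehat\ind_A(k):=\sum_{x\in A}e^{ik\cdot x}$. Then
\[
J=\int_{[-\pi,\pi]^d}\big\vert\widehat\ind_A(k)\big\vert^2\,\phi(\omega(k))\,\frac{dk}{(2\pi)^d},
\]
with
\[
\phi(\omega):=\int_0^T\!\!\int_0^T\big(e^{-\omega\abs{t-s}}-e^{-\omega(t+s)}\big)\,ds\,dt=\frac2\omega\int_0^T(1-e^{-\omega u})^2\,du\geq\frac T\omega\big(1-e^{-\omega T/2}\big)^2 .
\]
Since $\phi\geq0$, we may restrict the integral to the shell $1/(2\sqrt T)\leq\abs{k}\leq1/\ell$. There $\omega(k)$ is comparable to $\abs{k}^2$, so $\phi(\omega(k))\geq C^{-1}T\abs{k}^{-2}$. Moreover, $\widehat\ind_A(k)$ is a product of $d$ sums, each of modulus at least $\ell\cos\frac12$. Therefore
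\[
J\geq C^{-1}Tn^2\int_{1/(2\sqrt T)}^{1/\ell}u^{d-3}\,du .
\]
Because $T\geq\ell^2$, the integral is at least $\sqrt T$ for $d=1$, at least $\frac12\log(1+T/n)$ for $d=2$, and at least $\ell^{2-d}/(2d)$ for $d\geq3$. In all cases $J\geq C^{-1}nT\alpha_d(T,n)$. By \eqref{eq:lower}, some configuration $\zeta$ satisfies the asserted bound.\qed

\end{document}
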